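\documentclass[12pt]{amsart}
\usepackage[top=3cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator\R{R}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\psh{psh}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ent{Ent}
\DeclareMathOperator\re{Re}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\tN}{\tilde{\nabla}}

\begin{document}

\title[Estimates for constant Chern scalar curvature metrics]
{A short proof of the estimates for constant Chern scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's a priori estimates for constant Chern scalar
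curvature metrics of bounded entropy, which contain those of Chen-Cheng in the
K\"ahler case. One Monge-Amp\`ere barrier, used twice, replaces both the
Alexandrov-Bakelman-Pucci argument and the Moser iteration, and no gradient
estimate for the potential is needed.
\end{abstract}
\maketitle

\section{Introduction}

Constant scalar curvature K\"ahler (cscK) metrics are the basic examples of
Calabi's extremal metrics \cite{calabi}. They solve a fourth order equation, to
which the estimates of Yau \cite{yau} and Aubin \cite{aubin} for
K\"ahler-Einstein metrics do not directly apply. Chen-Cheng \cite{cc1} showed
that a cscK metric $\tom$ in the class of a fixed K\"ahler metric $\omega$ is
nevertheless controlled, with all its derivatives, by the entropy
$$\Ent(\tom,\omega)=\int_X\log\tfrac{\tom^n}{\omega^n}\,\tom^n ,$$
and they built an existence theory on this fact \cite{cc2}. Parts of their
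argument have since been reworked by Deruelle-Di Nezza \cite{dd}, Lu-Seyyedali
\cite{ls} and Di Nezza-Jubert-Lahdili \cite{djl}, among others.

Shen \cite{shen} carried the estimates over to the non-K\"ahler setting. Let $X$
be a compact connected complex manifold of dimension $n$, and let
$\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\overline{z^j}$ be a Hermitian metric.
Its Chern-Ricci form is $\Ric(\omega)=-\ddbar\log\det g$ and its Chern scalar
curvature is $\R(\omega)=\tr_\omega\Ric(\omega)$. The purpose of this paper is to
give a simpler proof of the main result of \cite{shen}:

\begin{thm}\label{main}
Suppose that $\partial\bar\partial\omega=0$ and
$\partial\bar\partial\omega^2=0$. Let $\varphi$ be a smooth function, normalized
by $\sup_X\varphi=0$, such that $\tom=\omega+\ddbar\varphi$ is a Hermitian metric
of constant Chern scalar curvature. Then for every $k$ we have
$$\|\varphi\|_{C^k(X,\omega)}\le C(k),$$
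where $C(k)$ depends only on $k$, $(X,\omega)$ and an upper bound for
$\Ent(\tom,\omega)$.
\end{thm}

The hypothesis on $\omega$ holds for K\"ahler metrics and for Gauduchon metrics
on surfaces. Writing $\tD$ for the Chern Laplacian of $\tom$ and
$\underline{\R}$ for the constant $\R(\tom)$, we have the system
\begin{equation}\label{system}
\tom^n=e^F\omega^n,\qquad \tD F=-\underline{\R}+\tr_{\tom}\Ric(\omega).
\end{equation}

The proof in \cite{shen} follows that of \cite{cc1} and has four stages: a $C^0$
estimate by a localized Alexandrov-Bakelman-Pucci (ABP) argument, a gradient
estimate for $\varphi$, $L^p$ estimates for $\tr_\omega\tom$ by induction on $p$,
and a Moser iteration. Moser iteration is also the last step in the K\"ahler
treatment \cite{ls} and in the recent variant \cite{fl}. Our proof of the second
order estimate consists of three applications of the classical maximum principle
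and one integral identity. The results that we quote are all used in \cite{shen}
as well, and none of them concerns scalar curvature.

Section 2 fixes notation and records what is needed from the hypothesis on
$\omega$.

In Section 3 we bound $F$ and $\varphi$. As in \cite{cc1}, we solve an auxiliary
Monge-Amp\`ere equation. Chen-Cheng weight the volume form by $\sqrt{1+F^2}$, and
we weight it by $\sqrt{1+G^2}$, where $G=F-\lambda\varphi$ is the function to be
bounded. With this change the estimate can be read off at a maximum point. Other
ways of avoiding ABP in the K\"ahler case are given in \cite{dd,ls}.

In Section 4 we bound $\tr_\omega\tom$ in $L^p$, for any given $p$, in one step.
The test function is a variant of Chen-Cheng's, arranged so that
$\partial\varphi$ never appears on its own. In the K\"ahler case it was already
known that the gradient estimate can be bypassed; see \cite{cc2,dd,djl}.

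Section 5 contains the main simplification. We use a quantity $Q$ of the type
introduced in \cite{cc1} and adapted to torsion in \cite{shen}, where the
inequality $\tD Q\ge-C(\tr_\omega\tom)^N Q$ is derived and then iterated. Shen's
computation produces a positive term $|\partial F|^4_{\tom}$, which is spent on
the torsion. We keep part of it and obtain instead
$$\tD Q\ge Q-C(1+\tr_\omega\tom)^q .$$
The last term is bounded in every $L^p$, so the barrier of Section 3 cancels it
and the maximum principle bounds $Q$. The value of $q$ is irrelevant, which lets
us estimate all torsion terms crudely. The idea of treating a linear differential
inequality with an auxiliary Monge-Amp\`ere equation is taken from earlier work;
see Guo-Phong-Sturm \cite{gps}, and the $C^0$ estimate in \cite{ls}.

\section{Preliminaries}

Throughout, $\varphi$ is as in Theorem \ref{main}. The letters $C$ and $c$ denote
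positive constants, possibly different at each occurrence, that depend only on
$(X,\omega)$ and an upper bound for the entropy. We write $O(a)$ for a quantity
of absolute value at most $Ca$, and $\|\cdot\|_0$ for the sup norm. The $L^p$
norms are taken with respect to $\omega^n$, and $\psh(X,\omega)$ is the set of
smooth $\psi$ with $\omega_\psi:=\omega+\ddbar\psi>0$. The Chern Laplacians are
$\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and
$\tD=\tg^{i\bar j}\partial_i\partial_{\bar j}$. We set
$$V=\int_X\omega^n,\qquad \tau=1+\tr_\omega\tom,\qquad \sigma=\tr_{\tom}\omega ,$$
so that $\tD\varphi=n-\sigma$ and $\Delta\varphi\le\tau$.

For $k\ge2$ we have
$$\partial\bar\partial\omega^k
=k\,\omega^{k-1}\wedge\partial\bar\partial\omega
+k(k-1)\,\omega^{k-2}\wedge\partial\omega\wedge\bar\partial\omega ,$$
so the hypothesis gives $\partial\bar\partial\omega^k=0$ for all $k$. By Stokes'
theorem, $\int_X\ddbar f\wedge\omega^k\wedge\beta=0$ for every smooth function
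$f$ and every closed $(n-k-1,n-k-1)$-form $\beta$. Expanding the powers of
$\omega_\psi$ and $\tom$, we deduce that
\begin{equation}\label{stokes}
\int_X\omega_\psi^n=V,\qquad \int_X\tD f\,\tom^n=0,\qquad
\underline{\R}\,V=n\int_X\Ric(\omega)\wedge\omega^{n-1}.
\end{equation}
In particular $\underline{\R}$ depends only on $(X,\omega)$.

Fix $\lambda\ge1$ with $-(\lambda-1)\omega\le\Ric(\omega)\le(\lambda-1)\omega$,
and define
$$G=F-\lambda\varphi,\qquad H=F+\lambda\varphi .$$
Then $H\le F\le G$, and \eqref{system} gives
\begin{equation}\label{GH}
|\tD F|\le\lambda\sigma+C,\qquad \tD G\ge\sigma-C,\qquad \tD H\le C-\sigma .
\end{equation}

In Section 5 we use the Chern connection $\tN$ of $\tom$. Its Christoffel
symbols, torsion and curvature are
\begin{gather*}
\tilde\Gamma^p_{ik}=\tg^{p\bar q}\partial_i\tg_{k\bar q},\qquad
\tilde T^p_{ik}=\tilde\Gamma^p_{ik}-\tilde\Gamma^p_{ki},\\
\tilde R_{i\bar jk\bar\ell}=-\partial_i\partial_{\bar j}\tg_{k\bar\ell}
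+\tg^{p\bar q}\,\partial_i\tg_{k\bar q}\,\partial_{\bar j}\tg_{p\bar\ell}.
\end{gather*}
Subscripts on a function denote partial derivatives. The definitions give the
commutation formulae
\begin{equation}\label{commute}
\tN_iF_{k\bar j}=\tN_kF_{i\bar j}-\tilde T^p_{ik}F_{p\bar j},\qquad
\tN_i\tN_{\bar j}F_{\bar\ell}
=\tN_{\bar j}F_{i\bar\ell}+\tg^{k\bar q}\tilde R_{i\bar jk\bar\ell}F_{\bar q}.
\end{equation}

\section{$C^0$ bounds on $F$ and $\varphi$}

The aim of this section is the following estimate.

\begin{lemma}\label{C0}
We have $\|F\|_0+\|\varphi\|_0\le C$.
\end{lemma}

We quote two results on the complex Monge-Amp\`ere equation, both valid on any
compact Hermitian manifold. They extend theorems of Yau \cite{yau} and
Ko\l{}odziej \cite{kolodziej}, respectively.

\begin{enumerate}
\item[(A)] (Cherrier \cite{cherrier}, Tosatti-Weinkove \cite{tw}) For every
smooth function $h>0$ there exist a constant $a>0$ and
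$\psi\in\psh(X,\omega)$ with $\sup_X\psi=0$ and $\omega_\psi^n=ah\,\omega^n$.
\item[(B)] (Dinew-Ko\l{}odziej \cite{dk}, B\l{}ocki \cite{blocki}) If
$\psi\in\psh(X,\omega)$ and $\sup_X\psi=0$, then $\|\psi\|_0$ is bounded in terms
of $(X,\omega)$ and an upper bound for $\|\omega_\psi^n/\omega^n\|_{L^2}$.
\end{enumerate}

We also need Tian's $\alpha$-invariant \cite{tian}. His argument does not use
$d\omega=0$, and we recall it.

\begin{prop}\label{alpha}
There is $\alpha\in(0,1]$, depending only on $(X,\omega)$, such that
$\int_Xe^{-\alpha\psi}\omega^n\le C$ for all $\psi\in\psh(X,\omega)$ with
$\sup_X\psi=0$.
\end{prop}

\begin{proof}
Such functions are uniformly bounded in $L^1$ \cite[Proposition 2.1]{dk}. Cover
$X$ by finitely many balls $\{|z|<1/4\}$ in charts that contain $\{|z|\le2\}$.
For a large fixed $A$, the function $v=\psi+A(|z|^2-4)$ is plurisubharmonic and
negative on $\{|z|<2\}$. By the $L^1$ bound, $v(y)\ge-1/\alpha$ at some point
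with $|y|<1/4$, for a uniform $\alpha\in(0,1]$. H\"ormander's estimate
\cite[Proposition 4.2.9]{hormander} states that if $w\le0$ is plurisubharmonic on
$\{|z-y|<1\}$ and $w(y)\ge-1$, then the integral of $e^{-w}$ over $\{|z-y|<1/2\}$
is bounded by a dimensional constant. Apply it to $w=\alpha v\le\alpha\psi$ and
sum over the balls.
\end{proof}

The next lemma supplies the barrier, both here and in Section 5.

\begin{lemma}\label{barrier}
Let $\rho\ge1$ be smooth with $\int_X\rho\,\tom^n\le C$. Then there exists
$\psi\in\psh(X,\omega)$ with $\sup_X\psi=0$ and
$$\tD\psi\ge c\rho^{1/n}-\sigma .$$
Moreover, $\|\psi\|_0$ is bounded in terms of $(X,\omega)$ and an upper bound for
$\|\rho e^F\|_{L^2}$.
\end{lemma}

\begin{proof}
Use (A) to solve $\omega_\psi^n=a\rho\,\tom^n$. By \eqref{stokes},
$a=V/\int_X\rho\,\tom^n$, so $c\le a\le1$. The arithmetic-geometric mean
inequality gives $\tD\psi+\sigma=\tr_{\tom}\omega_\psi\ge n(a\rho)^{1/n}$. The
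last assertion is (B).
\end{proof}

\begin{proof}[Proof of Lemma \ref{C0}]
Take $\rho=\sqrt{1+G^2}\le1+|F|+\lambda|\varphi|$. We have
$$|F|e^F\le Fe^F+1,\qquad \alpha|\varphi|e^F\le Fe^F+e^{-\alpha\varphi},$$
the second inequality being a case of $st\le s\log s+e^t$. The entropy bound and
Proposition \ref{alpha} therefore give $\int_X\rho\,\tom^n\le C$. Let $\psi$ be
the function from Lemma \ref{barrier}. By \eqref{GH},
$$\tD\big(G+\tfrac\alpha4\psi\big)\ge c\rho^{1/n}-C .$$
At a maximum point of $G+\frac\alpha4\psi$ we thus have $G\le\rho\le C$. Since
$\psi\le0$, it follows that
\begin{equation}\label{Gbound}
F\le G\le C-\tfrac\alpha4\psi\qquad\text{on }X.
\end{equation}
Hence $\rho e^F\le e^{|G|+G}\le Ce^{-\alpha\psi/2}$, which is bounded in $L^2$ by
Proposition \ref{alpha}. Lemma \ref{barrier} now gives $\|\psi\|_0\le C$. Then
$F\le C$ by \eqref{Gbound}, and $\|\varphi\|_0\le C$ by (B).

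At a minimum point of $H$, \eqref{GH} gives $ne^{-F/n}\le\sigma\le C$, so
$H\ge-C$ there. Therefore $F\ge H\ge-C$ on $X$.
\end{proof}

Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\tom$ with respect to $\omega$.
Their product $e^F$ is now bounded above and below by positive constants, so
\begin{equation}\label{compare}
\sigma\ge c,\qquad \tau\le C\sigma^n,\qquad \sigma\le C\tau^n,\qquad
c\tau^{-n}\le\mu_i\le\tau .
\end{equation}

\section{$L^p$ bound on the trace}

In this section we prove:

\begin{thm}\label{Lp}
For every $p\ge1$ we have $\int_X\tau^p\omega^n\le C(p)$, where $C(p)$ depends
only on $p$, $(X,\omega)$ and an upper bound for $\Ent(\tom,\omega)$.
\end{thm}

We start with a version of the Aubin-Yau inequality, whose Hermitian form goes
back to Cherrier \cite{cherrier}. Given $x\in X$, make a linear change of
coordinates in a chart of a fixed finite atlas so that $g_{i\bar j}=\delta_{ij}$
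and $\tg_{i\bar j}=\mu_i\delta_{ij}$ at $x$. The derivatives of $g_{i\bar j}$ at
$x$ are then $O(1)$. Since $\tg_{i\bar j}-g_{i\bar j}=\varphi_{i\bar j}$, we have
\begin{equation}\label{swap}
\partial_i\tg_{k\bar\ell}=\partial_k\tg_{i\bar\ell}+O(1),\qquad
\partial_i\partial_{\bar j}\tg_{k\bar\ell}
=\partial_k\partial_{\bar\ell}\tg_{i\bar j}+O(1).
\end{equation}
At $x$, define
\begin{equation}\label{E}
B_{ik\ell}=\partial_k\tg_{i\bar\ell}-\mu_\ell\,\partial_ig_{k\bar\ell},\qquad
E=\sum_{i,k,\ell}\frac{|B_{ik\ell}|^2}{\mu_i\mu_\ell}.
\end{equation}
The $B_{ik\ell}$ are the components of the tensor
$\nabla_i\tg_{k\bar\ell}-T^p_{ik}g_{p\bar\ell}$, formed with the Chern connection
and torsion of $\omega$, so $E$ is a well-defined function on $X$.

\begin{lemma}\label{AY}
We have
$$\tD\tau\ge\Delta F+E-C\sigma\tau\qquad\text{and}\qquad
\tD\log\tau\ge\frac{\Delta F}{\tau}-C\sigma .$$
\end{lemma}

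\begin{proof}
At $x$ we have $\partial_{\bar i}g^{k\bar\ell}=-\overline{\partial_ig_{k\bar\ell}}$.
Differentiating $\tau=1+g^{k\bar\ell}\tg_{k\bar\ell}$ twice and using
\eqref{swap}, we get
$$\tD\tau=\sum_{i,k}\frac{\partial_k\partial_{\bar k}\tg_{i\bar i}}{\mu_i}
-2\re\sum_{i,k,\ell}
\frac{\partial_k\tg_{i\bar\ell}\,\overline{\partial_ig_{k\bar\ell}}}{\mu_i}
+O(\sigma\tau).$$
Applying $\Delta$ to $\log\det\tg=F+\log\det g$ shows that the first sum equals
$$\Delta F+\sum_{i,k,\ell}\frac{|\partial_k\tg_{i\bar\ell}|^2}{\mu_i\mu_\ell}+O(1).$$
Completing the square gives $\tD\tau=\Delta F+E+O(\sigma\tau)$, and hence the
first inequality.

Next, \eqref{swap} gives $\tau_i=\sum_kB_{ikk}+O(1)$. Since $\tau=1+\sum_k\mu_k$,
the Cauchy-Schwarz inequality with $n+1$ terms yields
$$|\tau_i|^2\le\tau\Big(C+\sum_k\frac{|B_{ikk}|^2}{\mu_k}\Big),
\qquad\text{so that}\qquad |\partial\tau|^2_{\tom}\le\tau(C\sigma+E).$$
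The second inequality now follows from
$\tD\log\tau=\tau^{-1}\tD\tau-\tau^{-2}|\partial\tau|^2_{\tom}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}]
In this proof the constants may also depend on $p$. Let
$$u=\log\tau-F-AH .$$
We have $\Delta F=\Delta H-\lambda\Delta\varphi\ge\Delta H-\lambda\tau$. By Lemma
\ref{AY} and \eqref{GH}, we can therefore fix $A\ge p$ so large that
\begin{equation}\label{u}
\tD u\ge\frac{\Delta H}{\tau}+\sigma-C .
\end{equation}
The function $u$ is chosen so that
$$\frac{e^{pu}}{\tau}\,\tom^n=v\,\omega^n,\qquad\text{where } v=e^{(p-1)u-AH}.$$
We integrate by parts with respect to $\omega$. The term containing
$\partial\omega^{n-1}$ is bounded by $C\int_Xv|\partial H|_\omega\,\omega^n$, so
\begin{align*}
\int_Xe^{pu}\frac{\Delta H}{\tau}\,\tom^n
&\ge\int_Xv\big(A|\partial H|_\omega^2-(p-1)|\partial u|_\omega|\partial H|_\omega
-C|\partial H|_\omega\big)\,\omega^n\\
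&\ge-\int_Xv\big(p|\partial u|^2_\omega+C\big)\,\omega^n\\
&\ge-\int_Xe^{pu}\big(p|\partial u|^2_{\tom}+C\big)\,\tom^n .
\end{align*}
Here we used Young's inequality with $A\ge p$, and then
$|\partial u|^2_\omega\le\tau|\partial u|^2_{\tom}$ and $\tau\ge1$. Together with
\eqref{stokes} and \eqref{u}, this gives
$$0=\frac1p\int_X\tD(e^{pu})\,\tom^n
=\int_Xe^{pu}\big(\tD u+p|\partial u|^2_{\tom}\big)\,\tom^n
\ge\int_Xe^{pu}(\sigma-C_1)\,\tom^n$$
for a uniform constant $C_1$. By Lemma \ref{C0}, $u-\log\tau$ is bounded, so
\eqref{compare} shows that $u\le C$ wherever $\sigma\le C_1+1$. Thus
$e^{pu}(\sigma-C_1)\ge e^{pu}-C$ on all of $X$. We conclude that
$\int_Xe^{pu}\tom^n\le C$, and the theorem follows from Lemma \ref{C0}.
\end{proof}

\section{$L^\infty$ bound on the trace}

Set $P=|\partial F|^2_{\tom}$ and $M=|\partial\bar\partial F|_{\tom}$. We prove:

\begin{thm}\label{Linfty}
We have $\tau+P\le C$ on $X$.
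\end{thm}

The one computation required is a Bochner inequality in which any fixed power of
$\tau$ may be lost. The weight $e^{F/2}$ below is due to Chen-Cheng \cite{cc1},
and the idea of making its exponent strictly convex is due to Shen \cite{shen}.

\begin{lemma}\label{bochner}
Let $\varepsilon=\frac18(1+\|F\|_0)^{-2}$ and $f=\frac12F+\varepsilon F^2$. There
is an integer $m\ge1$, depending only on $n$, such that
$$\tD(e^fP)\ge c(M^2+P^2)-C\tau^m(1+E).$$
\end{lemma}

\begin{proof}
Write $O^*(a)$ for $O(\tau^Na)$, where $N$ is an integer depending only on $n$,
and let $D=1+\sqrt E$. Rescale the coordinates of Section 4 by
$z^i\mapsto\sqrt{\mu_i}\,z^i$, so that $\tg_{i\bar j}=\delta_{ij}$ at $x$.
Repeated indices are summed. By \eqref{compare}, the rescaling multiplies the
components of $g$ and $\tg$, and their derivatives of order at most three, by
factors that are $O^*(1)$. Hence \eqref{swap} holds with errors $O^*(1)$, and
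\eqref{swap} and \eqref{E} give
$$\tilde T^p_{ik}=O^*(1),\qquad \partial_k\tg_{i\bar\ell}=O^*(D).$$
By \eqref{system}, we also have $\tD F=O^*(1)$ and $\partial_k\tD F=O^*(D)$. The
first formula in \eqref{commute} then yields
\begin{equation}\label{third}
\tN_iF_{k\bar i}=O^*(D+M).
\end{equation}
Next we compare the two traces of the curvature,
\begin{align*}
\tilde R_{i\bar ik\bar\ell}&=-\partial_i\partial_{\bar i}\tg_{k\bar\ell}
+\partial_i\tg_{k\bar q}\,\overline{\partial_i\tg_{\ell\bar q}},\\
\tilde R_{k\bar\ell i\bar i}&=-\partial_k\partial_{\bar\ell}\tg_{i\bar i}
+\partial_k\tg_{i\bar q}\,\overline{\partial_\ell\tg_{i\bar q}}.
\end{align*}
They differ by $O^*(D)$, by \eqref{swap}. The second one is
$-\partial_k\partial_{\bar\ell}\log\det\tg=-F_{k\bar\ell}+O^*(1)$. Thus
\begin{equation}\label{ricci}
\tilde R_{i\bar ik\bar\ell}=-F_{k\bar\ell}+O^*(D).
\end{equation}
Using the second formula in \eqref{commute}, and then \eqref{third} and
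\eqref{ricci}, we find
\begin{align*}
\tD P&=\sum_{i,k}|\tN_iF_k|^2+M^2+2\re\big(F_{\bar k}\tN_iF_{k\bar i}\big)
+\tilde R_{i\bar ik\bar\ell}F_{\bar k}F_\ell\\
&=\sum_{i,k}|\tN_iF_k|^2+M^2-F_{i\bar k}F_{\bar i}F_k
+O^*\big(D(1+P)+M\sqrt P\big).
\end{align*}
Let primes denote derivatives of $f$ with respect to $F$. Since
$P_i=F_{\bar k}\tN_iF_k+F_kF_{i\bar k}$, we obtain
\begin{align*}
e^{-f}\tD(e^fP)&=\tD P+2f'\re(P_iF_{\bar i})+(f'^2+f'')P^2+f'P\,\tD F\\
&=\sum_{i,k}|\tN_iF_k+f'F_iF_k|^2+M^2+(2f'-1)F_{i\bar k}F_{\bar i}F_k+f''P^2\\
&\qquad+O^*\big(D(1+P)+M\sqrt P\big).
\end{align*}
Here $f''=2\varepsilon$ and $2f'-1=4\varepsilon F$. By the choice of
$\varepsilon$,
$$|(2f'-1)F_{i\bar k}F_{\bar i}F_k|\le4\varepsilon|F|MP
\le\tfrac12M^2+\varepsilon P^2 .$$
Lemma \ref{C0} shows that $f$ is bounded and $\varepsilon\ge c$. By Young's
inequality the $O^*$ term is therefore at most
$\frac14M^2+\frac\varepsilon2P^2+C\tau^{4N}D^2$ in absolute value, and the lemma
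follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Linfty}]
Since $|\Delta F|\le\tau M$, Lemma \ref{AY} and \eqref{compare} give
$$\tD\tau^{m+1}\ge(m+1)\tau^m\tD\tau\ge\tau^mE-C\tau^{m+1}M-C\tau^{m+n+1}.$$
Let $Q=e^fP+K\tau^{m+1}$, where the uniform constant $K\ge1$ is large enough to
cancel the term $-C\tau^mE$ in Lemma \ref{bochner}. With $q=2m+n+2$, Young's
inequality gives
\begin{equation}\label{key}
\tD Q\ge c(M^2+P^2)-C\tau^{m+1}M-C\tau^{m+n+1}\ge Q-C\tau^q .
\end{equation}
Now apply Lemma \ref{barrier} with $\rho=\tau^{nq}$. By Lemma \ref{C0} and
Theorem \ref{Lp}, both $\int_X\rho\,\tom^n$ and $\|\rho e^F\|_{L^2}$ are bounded.
We obtain a function $\psi$ with
$$\|\psi\|_0\le C,\qquad \tD(\psi-\varphi)\ge c\tau^q-n .$$
Adding a large uniform multiple $L$ of this inequality to \eqref{key}, we arrive
at
$$\tD\big(Q+L(\psi-\varphi)\big)\ge Q-Ln .$$
Thus $Q\le Ln$ at a maximum point of $Q+L(\psi-\varphi)$. As $\psi$ and $\varphi$
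are bounded, $Q\le C$ on $X$.
\end{proof}

What remains is the usual bootstrap.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{Linfty} and \eqref{compare}, we have $c\omega\le\tom\le C\omega$
and $\|F\|_{C^1}\le C$. We use the Evans-Krylov type estimate of
Tosatti-Wang-Weinkove-Yang \cite{twwy}: if $\varphi\in\psh(X,\omega)$ solves
$\omega_\varphi^n=e^F\omega^n$, then bounds for $\|\varphi\|_0$,
$\sup_X\Delta\varphi$ and a H\"older norm of $F$ imply a bound for
$\|\varphi\|_{C^{2,\gamma}}$, for some uniform $\gamma\in(0,1)$.

Suppose that $\varphi$ is bounded in $C^{k+2,\gamma}$ for some $k\ge0$. Then
$\tD$ is uniformly elliptic with coefficients bounded in $C^{k,\gamma}$. The
Schauder estimates, applied to the second equation in \eqref{system}, bound $F$
in $C^{k+2,\gamma}$. Differentiating the first equation in a chart gives
$$\tD\varphi_\ell=F_\ell+(g^{i\bar j}-\tg^{i\bar j})\,\partial_\ell g_{i\bar j},$$
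so the interior Schauder estimates bound $\varphi$ in $C^{k+3,\gamma}$. The
theorem follows by induction on $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aubin} T. Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les
vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) \textbf{102}
(1978), 63--95.

\bibitem{blocki} Z. B\l{}ocki, \emph{On the uniform estimate in the Calabi-Yau
theorem, II}, Sci. China Math. \textbf{54} (2011), 1375--1377.

\bibitem{calabi} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on
Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982,
259--290.

\bibitem{cc1} X. Chen and J. Cheng, \emph{On the constant scalar curvature
K\"ahler metrics (I): A priori estimates}, J. Amer. Math. Soc. \textbf{34}
(2021), 909--936.

\bibitem{cc2} X. Chen and J. Cheng, \emph{On the constant scalar curvature
K\"ahler metrics (II): Existence results}, J. Amer. Math. Soc. \textbf{34}
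(2021), 937--1009.

\bibitem{cherrier} P. Cherrier, \emph{\'Equations de Monge-Amp\`ere sur les
vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. (2) \textbf{111} (1987),
343--385.

\bibitem{dd} A. Deruelle and E. Di Nezza, \emph{Uniform estimates for cscK
metrics}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{31} (2022), 975--993.

\bibitem{djl} E. Di Nezza, S. Jubert and A. Lahdili, \emph{Weighted cscK metric
(I): a priori estimates}, arXiv:2407.09929.

\bibitem{dk} S. Dinew and S. Ko\l{}odziej, \emph{Pluripotential estimates on
compact Hermitian manifolds}, Advances in Geometric Analysis, Adv. Lect. Math.
21, International Press, 2012, 69--86.

\bibitem{fl} F. T.-H. Fong and J. Liu, \emph{Gromov-Hausdorff convergence of
constant scalar curvature K\"ahler metrics near the canonical class},
arXiv:2610.21934.

\bibitem{gps} B. Guo, D. H. Phong and J. Sturm, \emph{Green's functions and
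complex Monge-Amp\`ere equations}, arXiv:2202.04715.

\bibitem{hormander} L. H\"ormander, \emph{Notions of convexity}, Progr. Math.
127, Birkh\"auser, 1994.

\bibitem{kolodziej} S. Ko\l{}odziej, \emph{The complex Monge-Amp\`ere equation},
Acta Math. \textbf{180} (1998), 69--117.

\bibitem{ls} Z. Lu and R. Seyyedali, \emph{Remarks on a result of Chen-Cheng},
arXiv:2311.00795.

\bibitem{shen} X. S. Shen, \emph{Estimates for metrics of constant Chern scalar
curvature}, arXiv:1909.13445.

\bibitem{tian} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler
manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem{twwy} V. Tosatti, Y. Wang, B. Weinkove and X. Yang,
\emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and
almost complex geometry}, Calc. Var. Partial Differential Equations \textbf{54}
(2015), 431--453.

\bibitem{tw} V. Tosatti and B. Weinkove, \emph{The complex Monge-Amp\`ere
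equation on compact Hermitian manifolds}, J. Amer. Math. Soc. \textbf{23}
(2010), 1187--1195.

\bibitem{yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math.
\textbf{31} (1978), 339--411.

\end{thebibliography}
\end{document}
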